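\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[theorem]
\newtheorem*{claim}{Claim}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}
\title{The baskets of minimal 3-folds of Kodaira dimension zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which baskets of singularities occur on minimal threefolds of Kodaira dimension zero. In particular we construct non-Gorenstein ones of index $8$, $10$ and $12$, so that the restrictions of Kawamata and Morrison on the index are sharp.
\end{abstract}
\maketitle

\section{Introduction}

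The finite order automorphisms of K3 surfaces which preserve the $2$-form are completely understood. The Lefschetz formula leaves a short list of possibilities, and all of them are realized.

\begin{proposition}[\cite{Ni}, see also \cite{Mu}]\label{nik}
A symplectic automorphism of finite order $n>1$ of a K3 surface has $n\le 8$. It has $8,6,4,4,2,3,2$ fixed points for $n=2,\dots,8$ respectively, and every case occurs on a projective K3 surface.
\end{proposition}

In dimension three, cyclic actions with isolated fixed points arise from the singularities of minimal models.

\begin{definition}
A \emph{minimal threefold of Kodaira dimension zero} is a complex projective threefold $X$ with terminal singularities and $K_X\equiv 0$. Its \emph{index} is the least integer $I>0$ with $IK_X\sim0$, which exists by \cite[Theorem 8.2]{Ka1}. Each singular point of $X$ deforms locally to finitely many quotient points of type $\frac1r(a,-a,1)$, where $r\ge2$ and $\gcd(a,r)=1$. The collection $\mathcal B$ of all these points is the \emph{basket} of $X$ (see \cite{Re}). It is empty if and only if $X$ is Gorenstein.
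\end{definition}

Kawamata \cite{Ka2} and Morrison \cite{Mo} bounded these invariants by the Riemann--Roch formula. If $X$ is not Gorenstein, then $1\le\chi(\OO_X)\le4$, only a few baskets are possible, and
\[
I\in\{2,3,4,5,6,8,10,12\}.
\]
These restrictions are the starting point of effective results such as \cite{Ji}, and it is natural to ask which of the cases actually exist. Oguiso \cite{Og} proved that the universal bound for the index of all minimal threefolds of Kodaira dimension zero is optimal, but that bound is governed by the smooth ones. Favale \cite{Fa} treated terminal quotients of Calabi--Yau threefolds by groups of prime order, and showed that the orders which occur are $2$, $3$ and $5$. There are also the following classical examples.

\begin{example}\label{classical}
Let $\xi$ be a root of unity of order $I\in\{2,3,4,6\}$, and let $E$ be an elliptic curve on which $\xi$ acts. Let $\gamma$ be a symplectic automorphism of order $I$ of a projective K3 surface $S$. Then
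\[
E^3/\langle(\xi,\xi^{-1},\xi)\rangle
\qquad\text{and}\qquad
(S\times E)/\langle(\gamma,\xi)\rangle
\]
are non-Gorenstein minimal threefolds of Kodaira dimension zero and index $I$.
\end{example}

We answer the existence question completely. To abbreviate baskets, we let $r$ stand for the point $\frac1r(1,-1,1)$ if $r=2,3,4,6$, and we let $5,8,10,12$ stand for
\[
\tfrac15(2,-2,1),\quad \tfrac18(3,-3,1),\quad
\tfrac1{10}(3,-3,1),\quad \tfrac1{12}(5,-5,1).
\]
Exponents denote multiplicities. By a \emph{Calabi--Yau threefold} we mean a smooth projective threefold $Y$ with $K_Y\sim0$ and $h^1(\OO_Y)=0$.

\begin{theorem}\label{main}
There is a minimal threefold $X$ of Kodaira dimension zero with non-empty basket $\mathcal B$ and index $I$ if and only if $(\mathcal B,I)$ appears in the following table, in which $\chi=\chi(\OO_X)$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c||c|l|c}
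\chi&\mathcal B&I&\chi&\mathcal B&I\\ \hline
4&2^{64}&2&1&2^{16}&2,\,4\\
3&3^{27}&3&1&3^9&3,\,6\\
3&2^{28},\,4^8&4&1&2^6,\,4^4&4\\
3&2^{21},\,3^{13},\,6&6&1&5^5&5\\
2&2^{32}&2&1&2^5,\,3^4,\,6&6\\
2&3^{18}&3&1&2^3,\,4,\,8^2&8\\
2&2^{12},\,4^8&4&1&2^3,\,5^2,\,10&10\\
2&2^{10},\,3^8,\,6^2&6&1&2^2,\,3^2,\,4,\,12&12
\end{array}
\]
Each of the eight baskets with $\chi=1$ is realized by the quotient of a Calabi--Yau threefold by a cyclic group.
\end{theorem}

\begin{remark}
The necessity of the conditions is essentially due to Kawamata and Morrison. We include a proof, because we need to keep track of $I$ and of the canonical cover. The main point of the theorem is the existence of the last three baskets, for which we know of no earlier examples.
\end{remark}

\begin{remark}
It follows that $120$ is the least $m>0$ such that $mK_X\sim0$ for every non-Gorenstein $X$. Our examples have only quotient singularities, so the theorem is unchanged if $X$ is required to be $\mathbb Q$-factorial.
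\end{remark}

The proof goes as follows. The Lefschetz formula on the canonical cover determines the basket from the action on holomorphic forms. This reduces existence to finding suitable automorphisms of orders $8$, $10$ and $12$. For $8$ and $12$ we use Schoen's fibre products of rational elliptic surfaces \cite{Sc}. Bouchard and Donagi \cite{BD} studied free actions on them which preserve the two factors, whereas our automorphisms exchange the factors. For $10$ we use complete intersections in $(\PP^1)^5$. Free actions on these appear in the work of Candelas and Davies \cite{CD}, and we choose the characters of the equations so that fixed points of the required kind are forced.

\paragraph{\bf Notation.}
In \S2, $X$ is a non-Gorenstein minimal threefold of Kodaira dimension zero, and
\[
Y=\operatorname{Spec}_X\bigoplus_{j=0}^{I-1}\OO_X(-jK_X)
\]
is its canonical cover. Thus $Y$ is terminal and $K_Y\sim0$. The Galois group $G\cong\mathbb Z/I$ acts freely outside a finite set, and faithfully on $H^0(Y,K_Y)$. We write $\frac1{r_Q}(a_Q,-a_Q,1)$ for the type of $Q\in\mathcal B$, so that $r_Q$ divides $I$. For a divisor $d>1$ of $I$ we put
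\begin{equation}\label{Nd}
N_d=\sum_{Q\in\mathcal B,\ d\mid r_Q}\frac I{r_Q}.
\end{equation}
By descending induction on $r$, these integers determine the number of points $Q$ with $r_Q=r$. If $Y$ is smooth, $N_d$ is the number of fixed points of an element of order $d$ of $G$.

\section{Geometry of the canonical cover}

The aim of this section is the following proposition.

\begin{proposition}\label{P1}
We have $h^1(\OO_Y)\in\{0,1,3\}$.
\begin{enumerate}
\item[(i)] If $h^1(\OO_Y)=0$, then $\mathcal B$ is the basket of the table with $\chi=1$ and $\max r_Q=I$.
\item[(ii)] If $h^1(\OO_Y)=1$, then $(\mathcal B,I)$ is an entry of the table with $\chi=2$, or one of $(3^9,3)$, $(2^{16},4)$, $(3^9,6)$.
\item[(iii)] If $h^1(\OO_Y)=3$, then $(\mathcal B,I)$ is an entry of the table with $\chi\ge3$.
\end{enumerate}
\end{proposition}

In case (i) the cover may be singular, so we use Reid's Riemann--Roch formula. Since $K_X\equiv0$, it has the following form.

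\begin{theorem}[{\cite[\S\S8--10]{Re}}]\label{RR}
For every integer $j$,
\[
\chi(\OO_X(jK_X))=\chi(\OO_X)+\sum_{Q\in\mathcal B}\bigl(\sigma_Q(j)-\sigma_Q(0)\bigr),
\]
where
\[
\sigma_Q(j)=\frac1{r_Q}\sum_{\varepsilon^{r_Q}=1,\ \varepsilon\ne1}
\frac{\varepsilon^j}{(1-\varepsilon)\,|1-\varepsilon^{a_Q}|^2}.
\]
\end{theorem}

For $j=1$, Serre duality and the identity
\begin{equation}\label{csc}
\sum_{\varepsilon^r=1,\ \varepsilon\ne1}|1-\varepsilon|^{-2}=\frac{r^2-1}{12}
\end{equation}
give $24\chi(\OO_X)=\sum_Q(r_Q-1/r_Q)$. This accounts for the values of $\chi$ in the table.

\begin{lemma}\label{fourier}
Assume $h^1(\OO_Y)=0$. If $\xi$ is a primitive $d$-th root of unity, where $d>1$ divides $I$, then
\begin{equation}\label{master}
\sum_{Q\in\mathcal B,\ d\mid r_Q}\frac I{r_Q}\cdot\frac1{|1-\xi^{a_Q}|^2}=|1-\xi|^2.
\end{equation}
\end{lemma}

\begin{proof}
Serre duality gives $h^2(\OO_Y)=0$, so $H^1$ and $H^2$ vanish for all the sheaves $\OO_X(jK_X)$. Hence $\chi(\OO_X(jK_X))$ equals $1$ for $j=0$, equals $-1$ for $j=1$, and vanishes for $2\le j<I$. Multiply the formula of Theorem \ref{RR} by $\xi^{-j}$ and sum over $0\le j<I$. The left side becomes $1-\bar\xi$. On the right side only the terms with $\varepsilon=\xi$ survive. Multiplying by $1-\xi$, we obtain \eqref{master}.
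\end{proof}

\begin{proof}[Proof of Proposition \ref{P1} (i)]
Let $d>1$ divide $I$. Taking $\xi=e^{2\pi i/d}$ in \eqref{master}, we get
\begin{equation}\label{ineq}
1\le N_d\le16\sin^2(\pi/d),
\end{equation}
whence $d\le12$. Next sum \eqref{master} over all primitive $d$-th roots of unity. By \eqref{csc} and M\"obius inversion,
\[
N_d\cdot\frac{d^2}{12}\prod_{p\mid d}\Bigl(1-\frac1{p^2}\Bigr)=2\varphi(d)-2\mu(d).
\]
For $d=7,11$ this has no integral solution. For $d=9$ it gives $N_9=2$, contrary to \eqref{ineq}. The other values are
\[
\begin{array}{c|cccccccc}
d&2&3&4&5&6&8&10&12\\ \hline
N_d&16&9&4&5&1&2&1&1
\end{array}
\]
In particular $I$ is one of these eight numbers, and solving \eqref{Nd} gives the multiplicities in the table of Theorem \ref{main}.

It remains to find $a_Q$ when $d=r_Q\in\{5,8,10,12\}$. The units modulo $d$ are $\pm1$ and $\pm b$, with $b=2,3,3,5$ respectively. For $\xi=e^{2\pi i/d}$ we have $|1-\xi|<|1-\xi^b|$ and
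\[
|1-\xi|^2\,|1-\xi^b|^2=\Phi_d(1)=N_d,
\]
where $\Phi_d$ is the cyclotomic polynomial. So the left side of \eqref{master} is at least $|1-\xi|^2$, and equality forces $a_Q\equiv\pm b\pmod d$ in every term.
\end{proof}

We turn to the irregular covers.

\begin{proof}[Proof of the rest of Proposition \ref{P1}]
Assume $h^1(\OO_Y)>0$. By \cite[Theorem 8.3]{Ka1}, the Albanese map of $Y$ is an \'etale locally trivial fibre bundle. The singularities of $Y$ are isolated, so $Y$ is smooth. Holomorphic $1$-forms on $Y$ are parallel for a Ricci-flat K\"ahler metric, and a subgroup of $SU(3)$ which fixes two independent vectors is trivial. Hence either $h^1(\OO_Y)=1$, or $Y$ is an abelian threefold.

Let $h\in G$ have order $d>1$ and multiply the $3$-form by $\xi$. By the terminal lemma \cite{MS}, its eigenvalues at a fixed point are $\xi^a,\xi^{-a},\xi$ with $\gcd(a,d)=1$. As $X$ is not Gorenstein, some such $h$ has a fixed point. Let $g$ generate $G$.

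Suppose that $Y$ is abelian. A power of $g$ has an isolated fixed point, so the linear part of $g$ has no eigenvalue $1$. Thus $g$ has a fixed point, and its eigenvalues are $\xi^a,\xi^{-a},\xi$ with $\xi$ of order $I$. Its characteristic polynomial on $H^1(Y,\mathbb Q)$ has degree $6$ and has $\xi^a$ as a multiple root. So it is divisible by $\Phi_I^2$, and $I\in\{2,3,4,6\}$. An element of order $d$ then has $|1-e^{2\pi i/d}|^6$ fixed points, that is,
\[
N_d=64,\ 27,\ 8,\ 1\qquad\text{for }d=2,\ 3,\ 4,\ 6.
\]
Now \eqref{Nd} gives (iii).

Suppose that $h^1(\OO_Y)=1$, and let $h$ multiply the $1$-form by $\eta$. By Serre duality $h^{2,0}(Y)=1$, and $h$ multiplies the $2$-form by $\xi/\eta$. The holomorphic Lefschetz formula \cite{AB} reads
\begin{equation}\label{lef}
(1-\xi)(1-\bar\eta)(1+\eta\bar\xi)=\sum_{h(y)=y}\frac1{|1-\xi^{a(y)}|^2}.
\end{equation}
Since $h$ acts on the Albanese curve, $\eta$ has order $1,2,3,4$ or $6$. If $h$ has a fixed point, then $\eta$ is one of the eigenvalues there, because the $1$-form has no zeros. In that case $d\in\{2,3,4,6\}$ and $\eta\in\{\xi,\bar\xi\}$. For $\eta=\xi$, formula \eqref{lef} gives $N_d=2|1-\xi|^4$, that is,
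\begin{equation}\label{K3count}
N_d=32,\ 18,\ 8,\ 2\qquad\text{for }d=2,\ 3,\ 4,\ 6.
\end{equation}
For $\eta=\bar\xi\ne\xi$ it gives $N_d=-(\xi+\bar\xi)|1-\xi|^4$, which forces $d=3$ and $N_3=9$.

Now take $h=g$. If $g$ has a fixed point, we obtain an entry with $\chi=2$, or $(3^9,3)$. If it has none, then $\eta=1$ or $\eta=-\xi$ by \eqref{lef}. In the first case $G$ would act freely, so $\eta=-\xi\ne1$. As $\eta^I=1$, the index $I$ is even. Therefore either $\eta$ has order $4$ and $I=4$, or $\eta$ has order $3$ and $I=6$. The odd powers of $g$ have no fixed points; for $I=6$, note that $g^3$ preserves the $1$-form. Hence $g^2$ has fixed points, and \eqref{K3count} shows that there are $32$ or $18$ of them. They are exchanged in pairs by $g$. This gives $(2^{16},4)$ and $(3^9,6)$, and proves (ii).
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

We have to realize every entry of the table. Let $Y$ be a smooth projective threefold with $K_Y\sim0$. We call an automorphism $g$ of order $I$ of $Y$ \emph{terminal} if it satisfies the following conditions.
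\begin{enumerate}
\item[(a)] It multiplies the $3$-form by a primitive $I$-th root of unity.
\item[(b)] At each fixed point of a power of $g$ of order $d>1$, the three eigenvalues of that power are primitive $d$-th roots of unity, and two of them are inverse to each other.
\end{enumerate}
In this situation $X=Y/\langle g\rangle$ has terminal singularities by \cite{MS}, and $Y\to X$ is \'etale outside a finite set. So $X$ is a minimal threefold of Kodaira dimension zero and index $I$, with canonical cover $Y$. Powers of a terminal automorphism are terminal. If $g$ has a fixed point, then (a) follows from (b) by taking the determinant there.

By the fixed point counts of \S2, Example \ref{classical} realizes the eight entries with $\chi\ge2$. We next treat the two entries with $I>\max r_Q$.

\begin{lemma}\label{extra}
The pairs $(2^{16},4)$ and $(3^9,6)$ occur.
\end{lemma}

\begin{proof}
Let $x,y,z$ be affine coordinates on $(\PP^1)^3$, and put
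\[
\gamma_4(x,y,z)=(y,-x,-z),\qquad \gamma_6(x,y,z)=(-y,-z,-x).
\]
Let $V_4$ be spanned by the products of $1,\ x^2+y^2,\ x^2y^2$ with $1,\ z^2$. Let $V_6$ be spanned by $1$ and the elementary symmetric functions of $x^2,y^2,z^2$. For $I=4,6$, the space $V_I$ consists of $\gamma_I$-invariant polynomials and defines a base point free system of tridegree $(2,2,2)$. The odd powers of $\gamma_I$ have finitely many fixed points in $(\PP^1)^3$. A general member $S$ of the system is therefore a smooth K3 surface on which they have no fixed points.

The Jacobian determinant of $\gamma_I$ is $-1$, so $\gamma_I$ changes the sign of the $2$-form of $S$, and $\gamma_I^2$ is symplectic of order $I/2$. Let $\eta=i$ for $I=4$ and $\eta=e^{2\pi i/3}$ for $I=6$, and let $E$ be an elliptic curve on which $\eta$ acts. Then $g=(\gamma_I,\eta)$ is a terminal automorphism of order $I$ of $S\times E$. By Proposition \ref{nik}, $g^2$ has $8\cdot4$ or $6\cdot3$ fixed points, and $g$ exchanges them in pairs.
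\end{proof}

By Proposition \ref{P1} (i), it remains to find terminal automorphisms of Calabi--Yau threefolds of orders $2,3,4,5,6,8,10,12$. Each of these numbers divides $8$, $10$ or $12$, so the next two propositions finish the proof.

\begin{proposition}\label{P2}
There are Calabi--Yau threefolds with terminal automorphisms of orders $8$ and $12$.
\end{proposition}

\begin{proof}
Let $m=4$ or $6$, and let $\zeta$ be a primitive $2m$-th root of unity.

\begin{claim}
There are a smooth projective elliptic surface $\pi:S\to\PP^1$ and an automorphism $\tau$ of order $m$ of $S$ with the following properties, where $S_s=\pi^{-1}(s)$.
\begin{enumerate}
\item[(1)] $K_S\sim-S_0$ and $h^1(\OO_S)=h^2(\OO_S)=0$.
\item[(2)] The critical values of $\pi$ are the roots of $s^m=-1$.
\item[(3)] $\pi\circ\tau=\zeta^2\pi$, and $\tau$ acts on $S_0$ by a translation of order $m$.
\item[(4)] $\tau$ multiplies the $1$-form of $S_\infty$ by $\zeta^2$.
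\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Start from the relatively minimal rational elliptic surface over the $u$-line given by
\[
y^2=x^3+(1+u)x\quad(m=4),\qquad y^2=x^3+1+u\quad(m=6).
\]
Let $W$ be its logarithmic transform of multiplicity $m$ along the smooth fibre $E$ over $u=0$ (see \cite[Chap.~V, \S13]{BPV}). Near the multiple fibre, $W$ is the quotient of the product of $E$ and a disc by a cyclic group of order $m$, whose generator acts by a translation and a rotation, both of order $m$. We have $\chi(\OO_W)=1$, and $p_g(W)=0$ by the canonical bundle formula. Hence $b_1(W)=0$ and $W$ is projective.

Let $S$ be the relatively minimal model of the base change $u=s^m$ of $W$. The deck transformation $s\mapsto\zeta^2s$ induces an automorphism $\tau$ of $S$, and (3) holds by the local description of $W$. Away from $s=0$, the surface $S$ is the minimal model of the above equation with $u=s^m$. Its fibre over $\infty$ is smooth, and its singular fibres are four of type III or six of type II, over $s^m=-1$. This is (2). Thus $S$ has Euler number $12$ and no multiple fibres, and (1) follows from the canonical bundle formula.

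By (1), there is a $2$-form $\Omega$, unique up to a scalar, whose divisor is $-S_0$. Its residue on $S_0$ is invariant under translations, so $\tau^*\Omega=\Omega$. As $\tau$ multiplies the local coordinate $1/s$ by $\zeta^{-2}$, we obtain (4).
\end{proof}

Now put
\[
Y=\{(p,q)\in S\times S\mid \pi(q)=\zeta\,\pi(p)\},\qquad g(p,q)=(q,\tau p).
\]
Since $\zeta^m=-1$, the points $s$ and $\zeta s$ are never both critical values of $\pi$. So $Y$ is smooth. By (1), it is an anticanonical divisor of $S\times S$. Adjunction and the sequence
\[
0\to\OO(K_{S\times S})\to\OO_{S\times S}\to\OO_Y\to0
\]
show that $Y$ is connected and is a Calabi--Yau threefold.

By (3), $g$ preserves $Y$, and it acts on the base of the fibration $(p,q)\mapsto\pi(p)$ by $s\mapsto\zeta s$. As $g^2=(\tau,\tau)$, the order of $g$ is $2m$. For $0<k<2m$, the fixed points of $g^k$ lie over $s=0$ or $s=\infty$.

There are none over $0$. For even $k$ this follows from (3). For odd $k$ it follows by passing to $g^{2k}$, which is not the identity because $m$ is even.

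On the abelian surface $S_\infty\times S_\infty$, the linear part of $g$ has eigenvalues $\pm\zeta$ by (4). On the normal direction $g$ acts by $\zeta^{-1}$. In particular $g$ has a fixed point, and the eigenvalues of $g^k$ at any of its fixed points are
\[
\zeta^{-k},\qquad\zeta^k,\qquad(-\zeta)^k.
\]
Since $m$ is even, $-\zeta=\zeta^{m+1}$ is a primitive $2m$-th root of unity. Hence $g$ is terminal.
\end{proof}

\begin{proposition}\label{P3}
There is a Calabi--Yau threefold with a terminal automorphism of order $10$.
\end{proposition}

\begin{proof}
Let $\zeta$ now be a primitive fifth root of unity. Let $P=(\PP^1)^5$, with affine coordinates $x_i$ for $i\in\mathbb Z/5$, and let $e_k$ be their $k$-th elementary symmetric function. Put
\begin{gather*}
F_\varepsilon=e_5+\varepsilon e_3+e_1,\qquad C=\sum_i\zeta^ix_i,\\
A=\sum_i\zeta^ix_{i-1}x_ix_{i+1},\qquad B=\sum_i\zeta^ix_{i-2}x_ix_{i+2}.
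\end{gather*}
We regard these as sections of $\OO_P(1,1,1,1,1)$. For $t=(\varepsilon,\alpha,\beta)\in\mathbb C^3$ let
\[
Y_t=\{F_\varepsilon=C+\alpha A+\beta B=0\}\subset P.
\]

\begin{claim}
For almost all small $t$, the scheme $Y_t$ is smooth of dimension three.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\mathcal Y\subset P\times\mathbb C^3$ be the total space. Call a point of $\mathcal Y$ regular if the differentials of the two equations on $P\times\mathbb C^3$ are independent there. By Sard's theorem, for almost all $t$ the fibre $Y_t$ is smooth of dimension three at all regular points. We examine a point of $Y_0$ according to the number $k$ of its infinite coordinates. At these we use $u_i=1/x_i$ and multiply the equations by $u_i$.

Let $k=0$. If the differentials are dependent, there is a $\lambda$ such that
\[
\prod_{j\ne i}x_j=\lambda\zeta^i-1\qquad\text{for all }i.
\]
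If some coordinate vanished, we would have $\lambda\zeta^i=1$ for four values of $i$, which is impossible. So $e_5\ne0$, $\lambda^5\ne1$ and $x_i=e_5/(\lambda\zeta^i-1)$. Then
\[
0=C=e_5\,\frac{5\lambda^4}{\lambda^5-1},
\]
so that $\lambda=0$. But now $F_0=e_5-5e_5\ne0$, a contradiction.

If $k=1$ then $C\ne0$, and if $k=5$ then $F_0\ne0$, so these cases do not arise. If $k=2$ and $x_i=x_j=\infty$, the Jacobian of $(F_0,C)$ with respect to $(u_i,u_j)$ is $\pm(\zeta^i-\zeta^j)\ne0$. If $k=3$, then $e_3$ and one of $A,B$ do not vanish, and the derivatives with respect to $t$ show that the point is regular. If $k=4$, then $F_0=0$ forces the finite coordinate to be zero.

Thus all points of $Y_0$ are regular, except possibly $p=(0,\infty,\infty,\infty,\infty)$ and its cyclic shifts. By compactness and symmetry, it is enough to study $Y_t$ for small $t$ in a fixed small neighbourhood of $p$. In the coordinates $x_0,u_1,\dots,u_4$ we have
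\begin{gather*}
F_0=x_0+O(3),\quad A=\zeta^3u_1+\zeta^2u_4+O(3),\quad B=\zeta u_2+\zeta^4u_3+O(3),\\
C=u_2u_3(\zeta^4u_1+\zeta u_4)+u_1u_4(\zeta^3u_2+\zeta^2u_3)+O(5),
\end{gather*}
where $O(n)$ stands for terms of order at least $n$. Hence $(F_\varepsilon,A,B,u_1,u_2)$ is a system of local coordinates for every small $\varepsilon$. On the surface $F_0=A=B=0$, the leading term of $C$ is
\[
(\zeta^4-\zeta)\,u_1u_2^2+(1-\zeta^4)\,u_1^2u_2\ne0.
\]
So the set $\Gamma_\varepsilon=\{F_\varepsilon=A=B=C=0\}$ has dimension at most one in our neighbourhood, for all small $\varepsilon$.

The points of $Y_t$ in this neighbourhood with $(A,B)\ne(0,0)$ are regular. The others lie on $\Gamma_\varepsilon$, and $Y_t$ can be singular at one of them only if
\[
(\alpha,\beta)=-\Bigl(\frac{\partial C}{\partial A},\frac{\partial C}{\partial B}\Bigr)
\]
there. For fixed $\varepsilon$, this confines $(\alpha,\beta)$ to a holomorphic image of $\Gamma_\varepsilon$, which has measure zero in $\mathbb C^2$. The claim follows.
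\end{proof}

Fix such a $t$ and put $Y=Y_t$. Adjunction gives $K_Y\sim0$. The Koszul complex gives $h^0(\OO_Y)=1$ and $h^1(\OO_Y)=0$, since $\OO_P(-1,\dots,-1)$ is acyclic and $\OO_P(-2,\dots,-2)$ has cohomology only in degree five. So $Y$ is a Calabi--Yau threefold.

Let $c$ be the cyclic shift of the coordinates, and let $\iota$ be the involution $x\mapsto-x$. They commute, and both equations of $Y$ are eigenvectors for them. We show that $g=c\iota$ is terminal.

The involution $\iota$ acts by $-1$ on the tangent space of $P$ at each of its fixed points. So (b) holds for $d=2$.

The fixed locus of $c$ in $P$ is the diagonal. It meets $Y$ only in the affine chart, because $F_\varepsilon$ does not vanish at $(\infty,\dots,\infty)$. At a point of the diagonal, each fifth root of unity occurs once as an eigenvalue of $c$ on the cotangent space of $P$. The conormal space of $Y$ is spanned by the differentials of the two equations. The first is invariant under $c$, and the second is multiplied by a primitive fifth root of unity. The eigenvalues on the tangent space of $Y$ are therefore three distinct primitive fifth roots of unity, and two of them must be inverse to each other. So (b) holds for $d=5$.

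Finally, an element of order $10$ fixes only the origin, which lies on $Y$. Its eigenvalues there are the negatives of those of an element of order $5$. So (b) holds for $d=10$. As $g$ has a fixed point, it is terminal.
\end{proof}

\begin{thebibliography}{BPV}
\bibitem[AB]{AB} M. F. Atiyah, R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes II}, Ann. of Math. \textbf{88} (1968), 451--491.
\bibitem[BPV]{BPV} W. Barth, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, Springer, 1984.
\bibitem[BD]{BD} V. Bouchard, R. Donagi, \emph{On a class of non-simply connected Calabi--Yau 3-folds}, Commun. Number Theory Phys. \textbf{2} (2008), 1--61.
\bibitem[CD]{CD} P. Candelas, R. Davies, \emph{New Calabi--Yau manifolds with small Hodge numbers}, Fortschr. Phys. \textbf{58} (2010), 383--466.
\bibitem[Fa]{Fa} F. F. Favale, \emph{Calabi--Yau quotients with terminal singularities}, Boll. Unione Mat. Ital. \textbf{11} (2018).
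\bibitem[Ji]{Ji} C. Jiang, \emph{On birational geometry of minimal threefolds with numerically trivial canonical divisors}, Math. Ann. \textbf{365} (2016), 49--76.
\bibitem[Ka1]{Ka1} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.
\bibitem[Ka2]{Ka2} Y. Kawamata, \emph{On the plurigenera of minimal algebraic 3-folds with $K\equiv0$}, Math. Ann. \textbf{275} (1986), 539--546.
\bibitem[Mo]{Mo} D. R. Morrison, \emph{A remark on Kawamata's paper ``On the plurigenera of minimal algebraic 3-folds with $K\equiv0$''}, Math. Ann. \textbf{275} (1986), 547--553.
\bibitem[MS]{MS} D. R. Morrison, G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. \textbf{90} (1984), 15--20.
\bibitem[Mu]{Mu} S. Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the Mathieu group}, Invent. Math. \textbf{94} (1988), 183--221.
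\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Finite automorphism groups of K\"ahler K3 surfaces}, Trans. Moscow Math. Soc. \textbf{38} (1980), 71--135.
\bibitem[Og]{Og} K. Oguiso, \emph{A remark on the global indices of $\mathbb Q$-Calabi--Yau 3-folds}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993), 427--429.
\bibitem[Re]{Re} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 345--414.
\end{thebibliography}

\end{document}
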